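\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[round,comma,authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\textsf{\upshape E}}
\renewcommand{\P}{\textsf{\upshape P}}
\newcommand{\Q}{\textsf{\upshape Q}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mloc}{\mathscr{M}_{\textsf{\upshape loc}}}
\newcommand{\Hone}{\mathscr{H}^1}
\newcommand{\K}{\mathscr{K}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\orig}{\mathbf{o}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
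\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Weak Tails and Quadratic Variation]{Weak Tails, Quadratic Variation and Brownian Excursions for C\`adl\`ag Local Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60G44; Secondary: 60F17}
\keywords{Local martingales; uniform integrability; weak tails; quadratic variation; It\^o's excursion measure}

\begin{abstract}
We strengthen the Hulley--Ruf criterion for the uniform integrability of a c\`adl\`ag local martingale, by replacing the supremum with the minimum of the supremum and the square root of the quadratic variation. The weak tails of these variables are then compared with the mass that the process loses at infinity. For the quadratic variation, the best constant in the upper bound is $\sqrt2$. Finally, two conditions on the jumps are shown to be necessary and sufficient for the lost mass to be carried by a Brownian excursion along a ray. As a result, the exact tail formulae for continuous local martingales extend to processes with unbounded jumps, in any dimension, without second or exponential moments.
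\end{abstract}

\maketitle

\section{Introduction}
Fix a filtered probability space $(\Omega,\mathscr{F},(\mathscr{F}_t)_{t\geq0},\P)$ satisfying the usual conditions, and a dimension $d\geq1$. Write $\Mloc$ for the $\R^d$-valued c\`adl\`ag local martingales with integrable initial values, $\M$ for the uniformly integrable martingales among them, and $\Hone\subseteq\M$ for those whose Euclidean norms have integrable suprema. For $M\in\Mloc$, let $[M]$ be the sum of the quadratic variations of the components, with the conventions $M_{0-}=0$, $[M]_{0-}=0$ and $[M]_0=|M_0|^2$. Put
\[
M^*\coloneqq\sup_{t\geq0}|M_t|,\qquad S=S(M)\coloneqq[M]_\infty^{1/2},\qquad J\coloneqq\sup_{t\geq0}|\Delta M_t|,\qquad L\coloneqq\varliminf_{t\uparrow\infty}|M_t|.
\]
The exit time from the ball of radius $\lambda>0$, the overshoot at that time, and its mean are
\[
\tau_\lambda\coloneqq\inf\{t\geq0\,|\,|M_t|>\lambda\},\qquad O_\lambda\coloneqq\ind{\tau_\lambda<\infty}(|M_{\tau_\lambda}|-\lambda),\qquad\beta(\lambda)\coloneqq\E(O_\lambda).
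\]
Finally, let $\|M\|$ be the supremum of $\E(|M_\tau|)$ over all finite stopping times $\tau$. Fatou's lemma gives $\E(L)\leq\|M\|$. When $\E(L)<\infty$, we call
\[
\delta\coloneqq\|M\|-\E(L)\in[0,\infty]
\]
the \emph{defect} of $M$. It vanishes exactly when $M\in\M$ (see Lemma~\ref{lem:defect}), which leads to the following question.

\begin{problem}\label{prob}
For a general $M\in\Mloc$, what do the weak tails of $M^*$ and $S$ reveal about uniform integrability, and how are they related to the defect?
\end{problem}

For continuous real-valued processes the answer is known. Work by \citet{Rao69}, \citet{AGY80}, \citet{Nov97} and \citet{ELY97} led to the theorem of \citet{Tak99}, according to which
\begin{equation}\label{eq:Takaoka}
\lim_{\lambda\uparrow\infty}\lambda\P(M^*>\lambda)=\sqrt{\frac\pi2}\,\lim_{\lambda\uparrow\infty}\lambda\P(S>\lambda)=\delta,
\end{equation}
whenever such a process converges to an integrable limit. \citet{LN06} allowed for jumps. Their formula for the weak tail of $S$ assumes that the jumps are bounded, that $M^+$ is of class~(D), and that $M_\infty^+$ has an exponential moment. Other results for locally square-integrable martingales, under various additional integrability hypotheses, are due to \citet{Kaj07,Kaj08,Kaj09}; see also \citet{GN97} for discrete time. The usual route to the constant $\sqrt{\pi/2}$ is through an exponential martingale and a Tauberian theorem.

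The closest result that covers all real-valued local martingales is the theorem of \citet{HR19}. It states that $M\in\M$ if and only if $\E(L)<\infty$ and
\begin{align}
\varliminf_{\lambda\uparrow\infty}\lambda\P(M^*>\lambda)&=0,\tag{A}\label{A}\\
\lim_{\lambda\uparrow\infty}\E\bigl(\ind{\tau_\lambda<\infty}|\Delta M_{\tau_\lambda}|\bigr)&=0.\tag{B}\label{B}
\end{align}
That theorem does not treat the quadratic variation. Our first result does so, at the same level of generality.

\begin{theorem}\label{thm:UI}
Let $M\in\Mloc$. Then $M\in\M$ if and only if
\begin{align}
\varliminf_{\lambda\uparrow\infty}\lambda\P(M^*\wedge S>\lambda)&=0;\tag{$\mathrm{A}^\circ$}\label{Ao}\\
\lim_{\lambda\uparrow\infty}\beta(\lambda)&=0;\qquad\text{and}\tag{$\mathrm{B}^\circ$}\label{Bo}\\
\E(L)&<\infty.\tag{C}\label{C}
\end{align}
In that case $\lim_{\lambda\uparrow\infty}\lambda\P(M^*\vee S>\lambda)=0$, and Condition~\eqref{B} holds.
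\end{theorem}

Condition~\eqref{A} implies \eqref{Ao}, and Condition~\eqref{B} implies \eqref{Bo}, because $|M_{\tau_\lambda-}|\leq\lambda$. So Theorem~\ref{thm:UI} contains the Hulley--Ruf criterion. It also shows that $S$ may take the place of $M^*$ in that criterion, with no further assumption on the jumps. Applied to the stopped processes $M^t$, for $t\geq0$, it distinguishes martingales from strict local martingales. We deduce it from the following quantitative statement.

\begin{theorem}\label{thm:bounds}
Suppose $M\in\Mloc$ satisfies Condition~\eqref{C}.
\begin{enumerate}[label=\upshape(\roman*)]
\item We have $\varlimsup_{\lambda\uparrow\infty}\lambda\P(S>\lambda)\leq\sqrt2\,\delta$, and the constant $\sqrt2$ is best possible.
\item If Condition~\eqref{Bo} holds, then
\[
\lim_{\lambda\uparrow\infty}\lambda\P(M^*>\lambda)=\delta\qquad\text{and}\qquad\varliminf_{\lambda\uparrow\infty}\lambda\P(M^*\wedge S>\lambda)\geq\frac{3}{128}\,\delta.
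\]
\item If $\delta<\infty$, then each of \eqref{B} and \eqref{Bo} is equivalent to $\lim_{\lambda\uparrow\infty}\lambda\P(M^*>\lambda)=\delta$.
\end{enumerate}
\end{theorem}

We do not claim that $3/128$ is optimal. Part~(i) should be compared with the inequality $\lambda\P(S\geq\lambda)\leq c\|M\|$, where the best constant is $\sqrt{\e}$ for real martingales \citep{Cox82} and $\pi/2$ for non-negative submartingales \citep{Ose09}.

The exact formula \eqref{eq:Takaoka} can fail under Conditions~\eqref{B} and \eqref{C} (see Example~\ref{ex:D}). To recover it, we ask that the weak tail of the largest jump should vanish:
\begin{equation}
\lim_{\lambda\uparrow\infty}\lambda\P(J>\lambda)=0.\tag{D}\label{D}
\end{equation}
In fact, this determines the tail of the entire path. Let $\K$ be the space of non-empty compact subsets of $\R_+\times\R^d$, with the Hausdorff metric $d_H$ induced by the norm $|s|+|x|$, and let $\orig\coloneqq\{(0,0)\}$. If $\|M\|<\infty$, then $M^*$ and $S$ are finite, and
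\[
G_\lambda\coloneqq\orig\cup\operatorname{cl}\bigl\{\bigl([M]_t/\lambda^2,\,M_t/\lambda\bigr)\,\big|\,t\geq0\bigr\}
\]
is a random element of $\K$. It is the rescaled graph of $M$, plotted against its quadratic variation. Lemma~\ref{lem:mu} shows that the measures
\begin{equation}\label{eq:mu}
\mu_\lambda(\,\cdot\,)\coloneqq\E\bigl(\ind{\tau_\lambda<\infty,\;M_{\tau_\lambda}/|M_{\tau_\lambda}|\in\,\cdot\,}|M_{\tau_\lambda}|\bigr)
\end{equation}
on the unit sphere then converge weakly to a measure $\mu$ of mass $\delta$.

Let $\n$ be It\^o's measure on positive Brownian excursions $e$, with lifetime $\zeta$ \citep[see][Chapter~XII]{RY99}. We normalise it so that
\begin{equation}\label{eq:n}
\n(\sup e>a)=\frac1a\qquad\text{and}\qquad\n(\zeta>a^2)=\sqrt{\frac2\pi}\,\frac1a,
\end{equation}
for all $a>0$. For a unit vector $u$ and a continuous path $e$ with lifetime $\zeta$, set $\Gamma(u,e)\coloneqq\{(s,e(s)u)\,|\,0\leq s\leq\zeta\}\in\K$. Denote the image of $\mu\otimes\n$ under $\Gamma$ by $\Pi$.

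\begin{theorem}\label{thm:Ito}
Let $M\in\Mloc$ satisfy $\|M\|<\infty$. Then Conditions~\eqref{Bo} and \eqref{D} hold if and only if
\begin{equation}\label{eq:Ito}
\lim_{\lambda\uparrow\infty}\lambda\E\bigl(F(G_\lambda)\bigr)=\int_{\K}F\,\d\Pi,
\end{equation}
for every bounded continuous $F:\K\to\R$ that vanishes on a neighbourhood of $\orig$.
\end{theorem}

The mode of convergence in \eqref{eq:Ito} is that of \citet{HL06}. Excursion limits are familiar for conditioned random walks \citep[see e.g.][]{HW15}, but Theorem~\ref{thm:Ito} assumes no independence, Markov property or second moments. It has the following consequence.

\begin{corollary}\label{cor:exact}
Suppose $M\in\Mloc$ satisfies Condition~\eqref{C}, and either Conditions~\eqref{Bo} and \eqref{D} hold, or $\E(J)<\infty$. Then \eqref{eq:Takaoka} holds in $[0,\infty]$. Moreover, for all $a,b>0$,
\begin{equation}\label{eq:theta}
\lim_{\lambda\uparrow\infty}\lambda\P(M^*>a\lambda\text{ or }S>b\lambda)=\frac\delta a\sum_{k\in\mathbb{Z}}\exp\Bigl(-\frac{k^2\pi^2b^2}{2a^2}\Bigr).
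\end{equation}
\end{corollary}

None of these constants depends on $d$. The reason is that the large values of a process with finite defect lie close to a single random ray (see Lemma~\ref{lem:ray}).

Theorems~\ref{thm:UI} and \ref{thm:bounds} are proved in Section~\ref{sec2}, and Theorem~\ref{thm:Ito} and its corollary in Section~\ref{sec3}. The examples in Section~\ref{sec4} show what happens when one of the conditions is dropped. Section~\ref{sec5} transfers the exact formula to the predictable quadratic variation.

\section{The Proofs of Theorems~\ref{thm:UI} and \ref{thm:bounds}}\label{sec2}
We prepare for the proofs with five lemmas. Note that $\{\tau_\lambda<\infty\}=\{M^*>\lambda\}$, and that $\tau_\lambda\uparrow\infty$ as $\lambda\uparrow\infty$. If $\beta(\lambda)<\infty$, then $M^{\tau_\lambda}\in\Hone$, since its norm is dominated by $\lambda+O_\lambda$. In that case $M$ converges on $\{\tau_\lambda=\infty\}$, and $M_{\tau_\lambda}$ denotes the limit on that event. The first lemma is a form of the optional stopping argument of \citet{Rao69} and \citet{AGY80}.

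\begin{lemma}\label{lem:defect}
Suppose $M\in\Mloc$ satisfies Condition~\eqref{C}.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\|M\|<\infty$, then $\lambda\P(M^*>\lambda)+\beta(\lambda)\leq\|M\|$, for all $\lambda>0$, and $M$ converges almost surely.
\item If $\beta(\lambda)<\infty$, for all large $\lambda$, then $\E(|M_{\tau_\lambda}|)\uparrow\|M\|$ and
\begin{equation}\label{eq:defect}
\lambda\P(M^*>\lambda)+\beta(\lambda)=\E\bigl(\ind{\tau_\lambda<\infty}|M_{\tau_\lambda}|\bigr)\longrightarrow\delta,\qquad\text{as }\lambda\uparrow\infty.
\end{equation}
\item $M\in\M$ if and only if $\delta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The inequality is Fatou's lemma for $|M_{\tau_\lambda\wedge n}|$. It implies that $M^*<\infty$, and we have seen that $M$ converges on each event $\{M^*\leq\lambda\}$.

(ii) By optional stopping, $\E(|M_{\tau_\lambda}|)$ is non-decreasing in $\lambda$, and by Fatou's lemma it is at most $\|M\|$. Conversely, $\E(|M_\tau|)\leq\varliminf_\lambda\E(|M_{\tau\wedge\tau_\lambda}|)\leq\lim_\lambda\E(|M_{\tau_\lambda}|)$, for every finite stopping time $\tau$. To obtain \eqref{eq:defect}, subtract $\E(\ind{M^*\leq\lambda}L)$. This term is bounded, and it tends to $\E(L)$ if $\|M\|<\infty$.

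(iii) If $M\in\M$, then $\|M\|=\E(|M_\infty|)$, so $\delta=0$. If $\delta=0$, then (i) and \eqref{eq:defect} give
\[
\E(|M_{\tau_\lambda}-M_\infty|)\leq\E\bigl(\ind{\tau_\lambda<\infty}(|M_{\tau_\lambda}|+L)\bigr)\longrightarrow0.
\]
Letting $\lambda\uparrow\infty$ in $M_{t\wedge\tau_\lambda}=\E(M_{\tau_\lambda}\,|\,\mathscr{F}_t)$ shows that $M\in\M$.
\end{proof}

The next two lemmas use the local martingale $I\coloneqq\int_0^\cdot M_{s-}\cdot\d M_s$. Integration by parts gives
\begin{equation}\label{eq:parts}
2I=|M|^2-[M]=2M_-\cdot M-|M_-|^2-[M]_-.
\end{equation}
If $\beta(\lambda)<\infty$, then $I^{\tau_\lambda}\in\Hone$, by Davis's inequalities, because the integrand is bounded up to time $\tau_\lambda$. The following estimates go back to \citet{Bur73}.

\begin{lemma}\label{lem:Burk}
If $\|M\|<\infty$, then $\E([M]_{\tau_\lambda-})\leq2\lambda\|M\|$ and $\lambda\P(S>\lambda)\leq3\|M\|$, for all $\lambda>0$.
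\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:parts} and $\E(I_{\tau_\lambda})=0$. For the second, use $\P(S>\lambda)\leq\P(M^*>\lambda)+\P([M]_{\tau_\lambda-}>\lambda^2)$.
\end{proof}

We now show that a fixed proportion of the paths with a large supremum must also have a large quadratic variation, up to errors controlled by the overshoots.

\begin{lemma}\label{lem:key}
Suppose $M\in\Mloc$ satisfies Condition~\eqref{C}, and that $\beta(2\lambda)$ and $\beta(4\lambda)$ are finite. Then
\[
3\lambda\P(M^*>2\lambda)\leq64\lambda\P(M^*>2\lambda,\,S>\lambda)+2\beta(2\lambda)+12\beta(4\lambda)+4\E\bigl(\ind{2\lambda<M^*\leq4\lambda}L\bigr).
\]
\end{lemma}
\begin{proof}
By scaling, we may take $\lambda=1$. Let $\sigma\coloneqq\inf\{t\geq0\,|\,[M]_t>1\}$, $T\coloneqq\sigma\wedge\tau_4$ and $C\coloneqq\{\tau_2<T\}\in\mathscr{F}_{\tau_2}$. Define
\[
X\coloneqq4|M|-2I=|M|(4-|M|)+[M].
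\]
Then $X^T$ is a uniformly integrable submartingale, so $\E(\mathbf{1}_CX_{\tau_2})\leq\E(\mathbf{1}_CX_T)$. On $C$ we have $0\leq O_2\leq2$, whence $X_{\tau_2}\geq4-O_2^2\geq4-2O_2$.

There are three cases for $X_T$. If $T=\infty$, then $M^*\leq4$ and $X_T\leq4L+1$. If $T=\tau_4<\sigma$, then $X_T\leq1$. If $T=\sigma<\infty$, then $S>1$, $|M_{T-}|\leq4$ and $[M]_{T-}\leq1$, so \eqref{eq:parts} gives $X_T\leq12|M_T|+17\leq65+12O_4$. Combining these estimates yields
\[
3\P(C)\leq\E\bigl(\mathbf{1}_C(64\cdot\ind{S>1}+2O_2)\bigr)+12\beta(4)+4\E\bigl(\ind{2<M^*\leq4}L\bigr).
\]
On $\{\tau_2<\infty\}\setminus C$, either $\sigma<\infty$ or $\tau_4=\tau_2$. That is, $S>1$ or $O_2\geq2$, and therefore $3\leq64\cdot\ind{S>1}+2O_2$. Integrate this inequality over $\{\tau_2<\infty\}\setminus C$ and add it to the previous one.
\end{proof}

Suppose now that $\|M\|<\infty$, and fix $a>0$. On $\{\tau_a<\infty\}$, define
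\[
U\coloneqq\frac{M_{\tau_a}}{|M_{\tau_a}|},\qquad Z_t\coloneqq U\cdot M_{\tau_a+t},\qquad R_t\coloneqq M_{\tau_a+t}-Z_tU,\qquad T_b\coloneqq\tau_b-\tau_a\quad(b\geq a).
\]
On $\{\tau_a=\infty\}$, set $U$, $Z$ and $R$ equal to zero, and $T_b\coloneqq\infty$. In the filtration $(\mathscr{F}_{\tau_a+t})_{t\geq0}$, the stopping times $T_b\uparrow\infty$ reduce $Z$ and $R$ to martingales in $\Hone$. By orthogonality,
\begin{equation}\label{eq:split}
[M]_{\tau_a+t}-[M]_{\tau_a}=[Z]_t-Z_0^2+[R]_t.
\end{equation}
The next lemma says that $M$ stays near the ray through $U$ after time $\tau_a$. The error is measured by
\[
\eta(a)\coloneqq\bigl(2\|M\|\,(\|M\|-\E(|M_{\tau_a}|))\bigr)^{1/2},
\]
which tends to zero as $a\uparrow\infty$, by Lemma~\ref{lem:defect}.

\begin{lemma}\label{lem:ray}
If $\|M\|<\infty$, then $\E(Z_{T_b}^-)\leq\eta(a)$ and $\E(|R_{T_b}|)\leq\eta(a)$, for all $b\geq a$. Consequently, for all $x>0$,
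\[
x\P\Bigl(\sup_{t\geq0}Z_t^->x\Bigr)\leq\eta(a),\qquad x\P(R^*>x)\leq\eta(a),\qquad x\P(S(R)>x)\leq3\eta(a).
\]
\end{lemma}
\begin{proof}
Let $D\coloneqq\ind{\tau_a<\infty}|M_{\tau_b}|-Z_{T_b}\geq0$. Since $\E(Z_{T_b})=\E(Z_0)$, we have
\[
\E(D)=\E(|M_{\tau_b}|)-\E(|M_{\tau_a}|)\leq\|M\|-\E(|M_{\tau_a}|)\leq\eta(a).
\]
Now $Z_{T_b}^-\leq D$ and $|R_{T_b}|^2\leq2|M_{\tau_b}|D$, so the first two claims follow, with the help of the Cauchy--Schwarz inequality. Fatou's lemma then gives $\|R\|\leq\eta(a)$. It remains to apply Doob's maximal inequality to $(Z^{T_b})^-$ and let $b\uparrow\infty$, and to apply Lemmas~\ref{lem:defect}(i) and \ref{lem:Burk} to $R$.
\end{proof}

Lemma~\ref{lem:ray} reduces the upper bound in Theorem~\ref{thm:bounds} to an inequality for non-negative martingales. We prove that inequality by Burkholder's method of special functions \citep[see][]{Ose12}.

\begin{lemma}\label{lem:sqrt2}
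Every non-negative martingale $N$ satisfies $\lambda\P(S(N)>\lambda)\leq\sqrt2\,\E(N_0)$, for all $\lambda>0$.
\end{lemma}
\begin{proof}
For $s\in[0,1)$, define
\[
q(s)\coloneqq\sqrt{2-s^2},\qquad m(s)\coloneqq\frac{s+q(s)}2,\qquad h(s)\coloneqq\sqrt2\,\e^{-\arcsin(s/\sqrt2)},
\]
and $w(s)\coloneqq h(s)(m(s)-s)$. Then $h'=-h/q$ and $m'=(m-s)/q$, so that $w'=-h$. In particular, $0<w\leq w(0)=1$ and $w'(0)=-\sqrt2$. For $x\geq0$ and $r\in\R$, set
\[
\Psi(x,r)\coloneqq w(x/\sqrt r)\qquad\text{and}\qquad\psi(x,r)\coloneqq w'(x/\sqrt r)/\sqrt r,\qquad\text{if }r>x^2,
\]
and $\Psi(x,r)\coloneqq\psi(x,r)\coloneqq0$ otherwise. We claim that
\begin{equation}\label{eq:Bellman}
\Psi\bigl(y,r-(y-x)^2\bigr)\geq\Psi(x,r)+\psi(x,r)(y-x),
\end{equation}
for all $x,y\geq0$ and $r\in\R$.

This is trivial if $r\leq x^2$. Otherwise we may scale so that $r=1$ and $x=s\in[0,1)$. The right-hand side is then $h(s)(m(s)-y)$, so we may assume that $y<m(s)$. The equation $z^2+(z-s)^2=1$ has one negative root, and its other root is $m(s)$. Hence $y^2<1-(y-s)^2$, and the left-hand side of \eqref{eq:Bellman} equals $w(t)$, where $t\coloneqq y/\sqrt{1-(y-s)^2}\in[0,1)$. Solving for $y$ gives
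\[
y=y(s)=\frac{t\,(ts+p(s))}{1+t^2},\qquad\text{where}\quad p(s)\coloneqq\sqrt{1+t^2-s^2}.
\]
Now hold $t$ fixed and let $s$ vary over $[0,1)$. We have $y-s=(tp-s)/(1+t^2)$, which has the sign of $t-s$, because $t^2p^2-s^2=(1+t^2)(t^2-s^2)$. Also, $y'=t(y-s)/p$. Therefore
\[
\frac{\d}{\d s}\bigl(h\,(m-y)\bigr)=h\,(y-s)\Bigl(\frac1q-\frac tp\Bigr).
\]
The last factor is positive, since $p^2-t^2q^2=(1-t^2)(1-s^2)$. So $h\,(m-y)$ is largest at $s=t$, where $y=t$ and its value is $w(t)$. This proves \eqref{eq:Bellman}.

Given $0=t_0<\dots<t_n$, put $r_k\coloneqq\lambda^2-N_0^2-\sum_{j=1}^k(N_{t_j}-N_{t_{j-1}})^2$. By \eqref{eq:Bellman}, the bounded sequence $\Psi(N_{t_k},r_k)$ is a submartingale. Using \eqref{eq:Bellman} once more, with $x=0$ and $r=\lambda^2$, we get
\[
\P(r_n>0)\geq\E\bigl(\Psi(N_{t_n},r_n)\bigr)\geq\E\bigl(\Psi(N_0,r_0)\bigr)\geq1-\sqrt2\,\E(N_0)/\lambda.
\]
Along partitions of $[0,t]$ with vanishing mesh, $\lambda^2-r_n\to[N]_t$ in probability. Hence $\lambda\P([N]_t>\lambda^2)\leq\sqrt2\,\E(N_0)$, and we let $t\uparrow\infty$.
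\end{proof}

We can now assemble the two proofs.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
(i) We may assume that $\|M\|<\infty$. Fix $a>0$ and $\eps\in(0,1/3)$. For $b\geq a$, use Krickeberg's decomposition $Z^{T_b}=N-N'$, where $N$ and $N'$ are the non-negative martingales closed by $Z_{T_b}^+$ and $Z_{T_b}^-$. Lemma~\ref{lem:ray} gives $\E(N_0')\leq\eta(a)$ and $\E(N_0)\leq\E(Z_0)+\eta(a)$. Since $S(Z^{T_b})\leq S(N)+S(N')$, we may apply Lemma~\ref{lem:sqrt2} and let $b\uparrow\infty$, to obtain
\[
\lambda\P\bigl(S(Z)>(1-2\eps)\lambda\bigr)\leq\frac{\sqrt2\,(\E(Z_0)+\eta(a))}{1-3\eps}+\frac{\sqrt2\,\eta(a)}\eps.
\]
By \eqref{eq:split}, $S\leq[M]_{\tau_a}^{1/2}+S(Z)+S(R)$. The first summand is integrable, by Davis's inequality, so its weak tail is zero. The third is controlled by Lemma~\ref{lem:ray}. Thus
\[
\varlimsup_{\lambda\uparrow\infty}\lambda\P(S>\lambda)\leq\frac{\sqrt2\,(\E(Z_0)+\eta(a))}{1-3\eps}+\frac{(3+\sqrt2)\,\eta(a)}\eps.
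\]
As $a\uparrow\infty$, we have $\eta(a)\to0$, and $\E(Z_0)\to\delta$ by \eqref{eq:defect}. Letting $\eps\downarrow0$ afterwards proves the bound. It is attained in Example~\ref{ex:B}.

(ii) The first statement is immediate from \eqref{eq:defect}. For the second, let $\lambda\uparrow\infty$ in Lemma~\ref{lem:key}. The left-hand side tends to $3\delta/2$, and the last three terms tend to zero, by Conditions~\eqref{Bo} and \eqref{C}. This argument includes the case $\delta=\infty$.

(iii) In view of \eqref{eq:defect}, we need only show that \eqref{Bo} implies \eqref{B}. Fix $\eps\in(0,1/2)$, and put $a\coloneqq(1-\eps)\lambda$ and $V\coloneqq M^{\tau_\lambda}-M^{\tau_a}\in\M$. Then $V_\infty=(Z_{T_\lambda}-Z_0)U+R_{T_\lambda}$. The variable $Z_{T_\lambda}-Z_0$ has mean zero, and its positive part is at most $\eps\lambda\ind{\tau_a<\infty}+O_\lambda$. Hence
\[
\E(|V_\infty|)\leq4\eps\|M\|+2\beta(\lambda)+\eta(a).
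\]
We have $|\Delta M_{\tau_\lambda}|\leq2V^*$ on $\{\tau_a<\tau_\lambda<\infty\}$, and $O_a\geq\eps\lambda$ on $\{\tau_a=\tau_\lambda<\infty\}$. So, for $x>0$, the inequalities of Doob and Markov give
\[
\lambda\P\bigl(\tau_\lambda<\infty,\,|\Delta M_{\tau_\lambda}|>2x\lambda\bigr)\leq\frac{\E(|V_\infty|)}x+\frac{\beta(a)}\eps.
\]
Letting $\lambda\uparrow\infty$ and then $\eps\downarrow0$ shows that the left-hand side tends to zero. Since $|\Delta M_{\tau_\lambda}|\leq2\lambda+O_\lambda$, we also have
\[
\E\bigl(\ind{\tau_\lambda<\infty}|\Delta M_{\tau_\lambda}|\bigr)\leq2x\|M\|+2\lambda\P\bigl(\tau_\lambda<\infty,\,|\Delta M_{\tau_\lambda}|>2x\lambda\bigr)+\beta(\lambda).
\]
Condition~\eqref{B} follows, by letting $\lambda\uparrow\infty$ and then $x\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UI}]
$(\Rightarrow)$ If $M\in\M$, then Condition~\eqref{C} holds and $\delta=0$. By \eqref{eq:defect}, both $\lambda\P(M^*>\lambda)$ and $\beta(\lambda)$ tend to zero. Parts~(i) and (iii) of Theorem~\ref{thm:bounds} give $\lambda\P(S>\lambda)\to0$ and Condition~\eqref{B}.

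\smallskip\noindent
$(\Leftarrow)$ Under Conditions~\eqref{Ao}, \eqref{Bo} and \eqref{C}, Theorem~\ref{thm:bounds}(ii) forces $\delta=0$. So $M\in\M$, by Lemma~\ref{lem:defect}(iii).
\end{proof}

\section{The Proof of Theorem~\ref{thm:Ito}}\label{sec3}
We first identify the directions in which mass escapes.

\begin{lemma}\label{lem:mu}
If $\|M\|<\infty$, then the measures \eqref{eq:mu} converge weakly, as $\lambda\uparrow\infty$, to a measure $\mu$ of mass $\delta$.
\end{lemma}
\begin{proof}
The masses converge to $\delta$, by \eqref{eq:defect}. If $\varphi:\R^d\to\R$ is convex and positively homogeneous, then
\[
\int\varphi\,\d\mu_\lambda=\E\bigl(\varphi(M_{\tau_\lambda})\bigr)-\E\bigl(\ind{M^*\leq\lambda}\varphi(M_\infty)\bigr).
\]
The first term is bounded and non-decreasing in $\lambda$, and the second converges by dominated convergence. Differences of such functions, restricted to the sphere, form a vector lattice that contains the constants and separates points. By the Stone--Weierstrass theorem they are dense among the continuous functions, and the result follows.
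\end{proof}

The next step uses the martingale functional central limit theorem \citep[Theorem~7.1.4]{EK86}, in the following form. Let $X^n$ be real local martingales starting at zero, such that $\E(\sup_s|\Delta X^n_s|)\to0$ and $[X^n]_s\to s$ in probability, for each $s\geq0$. Then $X^n$ converges in law to a Brownian motion, in the Skorokhod topology.

\begin{lemma}\label{lem:cond}
Suppose $M\in\Mloc$ satisfies Conditions~\eqref{Bo}, \eqref{C} and \eqref{D}, with $0<\delta<\infty$. Under $\Q_a\coloneqq\P(\,\cdot\,|\,\tau_a<\infty)$, the random set
\[
H_a\coloneqq\operatorname{cl}\bigl\{\bigl(([M]_{\tau_a+t}-[M]_{\tau_a})/a^2,\,M_{\tau_a+t}/a\bigr)\,\big|\,t\geq0\bigr\}
\]
converges in law to $\Gamma(\Theta,B)$, as $a\uparrow\infty$. Here $\Theta$ has law $\mu/\delta$, and $B$ is an independent Brownian motion, started at one and killed on reaching zero.
\end{lemma}
\begin{proof}
It suffices to show that every sequence of levels $a\uparrow\infty$ has a subsequence along which the convergence holds. We use the notation of Lemma~\ref{lem:ray}, suppressing the dependence on $a$.

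\emph{Step 1: Negligible terms.} By \eqref{eq:defect}, $a\P(\tau_a<\infty)\to\delta>0$. So events of $\P$-probability $o(1/a)$ have vanishing $\Q_a$-probability, and
\begin{equation}\label{eq:small}
\frac{Z_0}a-1,\quad\frac{|M_\infty|}a,\quad\frac Ja,\quad\frac{\sup_tZ_t^-}a,\quad\frac{R^*}a,\quad\frac{S(R)}a\quad\longrightarrow\quad0
\end{equation}
in $\Q_a$-probability. The first three limits come from Conditions~\eqref{Bo}, \eqref{C} and \eqref{D}, and the others from Lemma~\ref{lem:ray}. The laws of $S/a$ are tight, by Lemma~\ref{lem:Burk}. The law of $U$ converges to $\mu/\delta$, since $\mu_a-a\P(\tau_a<\infty,\,U\in\cdot\,)$ is a positive measure of mass $\beta(a)$.

For fixed $k$ we have $\E^{\Q_a}((J/a)\wedge2k)\to0$. Choose $k=k(a)\geq1$ tending to infinity so slowly that this remains true. Then $\Q_a(T_{ka}<\infty)\to0$, by Lemma~\ref{lem:defect}(i). The process $Y\coloneqq(Z^{T_{ka}}-Z_0)/a$ is a uniformly integrable $\Q_a$-martingale, and its largest jump $j\coloneqq\sup_t|\Delta Y_t|$ satisfies
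\begin{equation}\label{eq:jump}
\E^{\Q_a}(j)\leq\E^{\Q_a}\bigl((J/a)\wedge2k\bigr)+\frac{\beta(ka)}{a\P(\tau_a<\infty)}\longrightarrow0.
\end{equation}

\emph{Step 2: A change of clock.} Map the time interval $[0,\infty]$ onto $[0,1]$ by a deterministic increasing homeomorphism. On an extension of the probability space, continue $Y$ after time one with the increments of an independent Brownian motion. Call the resulting martingale $\bar Y$, and put
\[
A_t\coloneqq[\bar Y]_t+t/a,\qquad\gamma_s\coloneqq\inf\{t\geq0\,|\,A_t>s\},\qquad X_s\coloneqq\bar Y_{\gamma_s}.
\]
Since $A$ is strictly increasing, $\gamma$ is continuous and maps $[0,A_1]$ onto $[0,1]$. Each $\gamma_s$ is a stopping time bounded by $1+s$. Thus $X$ is a martingale in the time-changed filtration, its jumps are bounded by $j$, and $[X]_s=[\bar Y]_{\gamma_s}$ \citep[see][Chapter~X, for continuous time changes]{Jac79}. From $A_{\gamma_s-}\leq s\leq A_{\gamma_s}$ we obtain
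\begin{equation}\label{eq:clock}
\bigl|[\bar Y]_{\gamma_s}-s\bigr|\leq j^2+\gamma_s/a.
\end{equation}
By \eqref{eq:jump}, \eqref{eq:clock} and the central limit theorem, $X$ converges in law to a Brownian motion $W$.

Let $g$ be a continuous strictly positive function on the sphere. The density $g(U)/\E^{\Q_a}(g(U))$ is uniformly bounded and known at time zero, so the same conclusion holds after $\Q_a$ is weighted by it. Consequently, $(U,X)$ converges in law to $(\Theta,W)$, with $\Theta$ and $W$ independent.

\emph{Step 3: The lifetime.} The variables $A_1\leq S^2/a^2+1/a$ are tight. Along a subsequence, $(U,X,A_1)$ therefore converges in law to $(\Theta,W,\zeta)$, with $\zeta<\infty$. By \eqref{eq:small} and $\Q_a(T_{ka}<\infty)\to0$, both $\sup_{s\leq A_1}(1+X_s)^-$ and $1+X_{A_1}$ tend to zero in probability. Skorokhod convergence to a continuous path is locally uniform, so $1+W$ is non-negative on $[0,\zeta]$ and vanishes at $\zeta$. But $1+W$ takes negative values immediately after its first zero. Hence $\zeta$ is that first zero, almost surely.

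By the continuous mapping theorem, $H_a'\coloneqq\operatorname{cl}\{(s,(1+X_s)U)\,|\,0\leq s\leq A_1\}$ converges in law to $\Gamma(\Theta,B)$. Finally, on $\{T_{ka}=\infty\}$, it follows from \eqref{eq:split} and \eqref{eq:clock} that
\[
d_H(H_a,H_a')\leq j^2+\frac1a+\frac{S(R)^2}{a^2}+\Bigl|\frac{Z_0}a-1\Bigr|+\frac{R^*}a,
\]
and the right-hand side tends to zero in probability.
\end{proof}

To prove the theorem, we apply Lemma~\ref{lem:cond} at the level $a=\eps\lambda$, and show that the path before $\tau_a$ can be ignored. We use the following standard observation. If $\chi$ is a non-negative bounded Lipschitz function vanishing near $\orig$, then $\chi\,\d\Pi$ is a finite measure, by \eqref{eq:n}. The portmanteau theorem, applied after multiplication by such cut-off functions, shows that it is enough to verify \eqref{eq:Ito} for Lipschitz $F$. It also shows that \eqref{eq:Ito} implies
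\begin{equation}\label{eq:port}
\lambda\P(G_\lambda\in\mathcal{C})\longrightarrow\Pi(\mathcal{C}),
\end{equation}
for each Borel set $\mathcal{C}\subset\K$ that is bounded away from $\orig$ and satisfies $\Pi(\partial\mathcal{C})=0$.

\begin{proof}[Proof of Theorem~\ref{thm:Ito}]
$(\Rightarrow)$ Write $|K|\coloneqq d_H(K,\orig)$, so that $|G_\lambda|\leq S^2/\lambda^2+M^*/\lambda$. If $\delta=0$, then both sides of \eqref{eq:Ito} vanish, by Theorem~\ref{thm:UI}. So assume that $\delta>0$. Let $F$ be $1$-Lipschitz, with $|F|\leq1$, and suppose that $F(K)=0$ whenever $|K|\leq2r$, for some $r>0$. By Lemmas~\ref{lem:defect} and \ref{lem:Burk},
\[
c\coloneqq\sup_{\lambda>0}\lambda\P(|G_\lambda|>r)<\infty.
\]

Given $\eps>0$, let $\Sigma_\eps(s,x)\coloneqq(\eps^2s,\eps x)$. Set $G_\lambda^\eps\coloneqq\Sigma_\eps H_{\eps\lambda}$ on $\{\tau_{\eps\lambda}<\infty\}$, and $G_\lambda^\eps\coloneqq\orig$ otherwise. Lemma~\ref{lem:cond} yields
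\[
\lim_{\lambda\uparrow\infty}\lambda\E\bigl(F(G_\lambda^\eps)\bigr)=\frac\delta\eps\E\bigl(F(\Sigma_\eps\Gamma(\Theta,B))\bigr)\eqqcolon\ell_\eps.
\]
Let $\rho_\eps$ be the time at which an excursion first hits $\eps$. Under $\n(\,\cdot\,|\,\rho_\eps<\infty)$, the path $e(\rho_\eps+\cdot)$ is a Brownian motion started at $\eps$ and killed at zero. By \eqref{eq:n} and Brownian scaling,
\[
\ell_\eps=\iint\ind{\rho_\eps<\infty}F\bigl(\Gamma(u,e(\rho_\eps+\cdot))\bigr)\,\n(\d e)\,\mu(\d u).
\]
As $\eps\downarrow0$, the integrand converges to $F(\Gamma(u,e))$. It is dominated by the integrable function $\ind{|\Gamma(u,e)|>2r}$, so $\ell_\eps\to\int F\,\d\Pi$.

To compare $G_\lambda$ with $G_\lambda^\eps$, match the points that belong to the same time $t\geq\tau_{\eps\lambda}$. Match the earlier points of $G_\lambda$, and the origin, with the initial point of $G_\lambda^\eps$. This gives
\[
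d_H(G_\lambda,G_\lambda^\eps)\leq\frac{[M]_{\tau_{\eps\lambda}-}}{\lambda^2}+\frac{J^2}{\lambda^2}+\frac J\lambda+2\eps.
\]
For $8\eps<\kappa<r$, Condition~\eqref{D} and Lemma~\ref{lem:Burk} therefore imply
\[
\varlimsup_{\lambda\uparrow\infty}\lambda\P\bigl(d_H(G_\lambda,G_\lambda^\eps)>\kappa\bigr)\leq\varlimsup_{\lambda\uparrow\infty}\lambda\P\bigl([M]_{\tau_{\eps\lambda}-}>\kappa\lambda^2/2\bigr)\leq\frac{4\eps\|M\|}\kappa.
\]
When the distance is at most $\kappa$, we have $|F(G_\lambda)-F(G_\lambda^\eps)|\leq\kappa\ind{|G_\lambda|>r}$. Hence
\[
\varlimsup_{\lambda\uparrow\infty}\bigl|\lambda\E\bigl(F(G_\lambda)\bigr)-\ell_\eps\bigr|\leq c\kappa+\frac{8\eps\|M\|}\kappa.
\]
Letting $\eps\downarrow0$ and then $\kappa\downarrow0$ proves \eqref{eq:Ito}.

\smallskip\noindent
$(\Leftarrow)$ The height $\max\{|x|\,|\,(s,x)\in K\}$ is a continuous function of $K\in\K$, whose value at $G_\lambda$ is $M^*/\lambda$. By \eqref{eq:port} and \eqref{eq:n}, $\lambda\P(M^*>\lambda)\to\delta$. Condition~\eqref{Bo} then follows from \eqref{eq:defect}.

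Next, project $K$ onto the time axis. Let $\operatorname{gap}(K)$ be the largest length of a bounded component of the complement of the projection in $\R$, or zero if there is none. This function is $2$-Lipschitz, it vanishes at $\orig$ and $\Pi$-almost everywhere, and $\operatorname{gap}(G_\lambda)=J^2/\lambda^2$. Applying \eqref{eq:port} to $\{\operatorname{gap}\geq1\}$ gives Condition~\eqref{D}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Suppose first that Conditions~\eqref{Bo} and \eqref{D} hold. If $\delta=\infty$, then all the limits are infinite, by Theorem~\ref{thm:bounds}(ii). Otherwise, apply \eqref{eq:port} to the height, and to the width $\max\{s\,|\,(s,x)\in K\}$, whose value at $G_\lambda$ is $S^2/\lambda^2$. Both functions are continuous, and their positive level sets are $\Pi$-null. Together with \eqref{eq:n}, this gives \eqref{eq:Takaoka}. It also identifies the limit in \eqref{eq:theta} as $\delta/a+\delta\,\n(\sup e<a,\,\zeta>b^2)$.

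For a Brownian motion started at $x\in(0,a)$, the probability of leaving $(0,a)$ through zero, at a time later than $t$, is
\[
\sum_{k=1}^\infty\frac2{k\pi}\sin\Bigl(\frac{k\pi x}a\Bigr)\exp\Bigl(-\frac{k^2\pi^2t}{2a^2}\Bigr).
\]
Indeed, this is the solution of the heat equation with Dirichlet boundary conditions and initial value $1-x/a$. By the Markov property of $\n$ at $\rho_x$, dividing by $x$ and letting $x\downarrow0$ gives
\[
\n(\sup e<a,\,\zeta>t)=\frac2a\sum_{k=1}^\infty\exp\Bigl(-\frac{k^2\pi^2t}{2a^2}\Bigr),
\]
which proves \eqref{eq:theta}.

Now suppose that $\E(J)<\infty$, so that Condition~\eqref{D} holds. If $M^*<\infty$ almost surely, then $\beta(\lambda)\leq\E(\ind{M^*>\lambda}J)\to0$, and the previous case applies. Otherwise $\delta=\infty$. By Davis's inequality, $M$ belongs to $\Hone$ once it is stopped at the first time $[M]$ exceeds a given constant. So $S=\infty$ almost surely on $\{M^*=\infty\}$, and all the limits are infinite.
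\end{proof}

\section{Some Examples}\label{sec4}
None of the three conditions in Theorem~\ref{thm:UI} can be omitted. A real Brownian motion violates only Condition~\eqref{Ao}. The stopped Brownian motion that \citet{HR19} adapt from \citet{AGY80} satisfies \eqref{A} and \eqref{B}, and so violates only Condition~\eqref{C}. The remaining case is covered by a simplified version of the pure-jump example of \citet{HR19}, which also attains the bound in Theorem~\ref{thm:bounds}(i).

\begin{example}[Condition~\eqref{Bo} fails]\label{ex:B}
Let $\nu$ be a positive integer-valued random variable with $\P(\nu\geq n)=1/n!$. Put $M_t\coloneqq n!\,\ind{\nu\geq n}$, for $t\in[n-1,n)$ and $n\geq1$. In its own filtration, $M$ is a non-negative martingale with $M_0=1$ and $M_\infty=0$, so $\delta=1$. On $\{\nu=n\}$ we have $S=s_n$, where
\[
s_n^2\coloneqq1+\sum_{k=2}^n\bigl(k!-(k-1)!\bigr)^2+(n!)^2\sim2(n!)^2.
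\]
The sequence $(s_n)$ is strictly increasing, so $\P(S>\lambda)=1/n!$, for $s_{n-1}\leq\lambda<s_n$. Therefore
\[
\varliminf_{\lambda\uparrow\infty}\lambda\P(S>\lambda)=0\qquad\text{and}\qquad\varlimsup_{\lambda\uparrow\infty}\lambda\P(S>\lambda)=\sqrt2\,\delta.
\]
In particular, Conditions~\eqref{Ao} and \eqref{C} hold, although $M\notin\M$.\qed
\end{example}

The original pure-jump example (Example~3.2 in the 2015 preprint of \citealp{HR19}) shows that Condition~\eqref{Bo} is also needed in Corollary~\ref{cor:exact}. There $\delta=1$ and $\lambda\P(M^*>\lambda)\to0$, and the paths increase until they jump to zero. So $J\leq S\leq2M^*$, which means that Condition~\eqref{D} holds while the weak tail of $S$ is zero. The next example does the same job for Condition~\eqref{D}.

\begin{example}[Condition~\eqref{D} fails]\label{ex:D}
Let $\xi$ be a standard exponential random variable, and put $M_t\coloneqq\e^t\ind{t<\xi}$. This is a non-negative martingale in its own filtration, with $\delta=1$. It has no upward jumps after time zero, so Conditions~\eqref{B} and \eqref{C} hold. Since $M^*=J=\e^\xi$ and $S^2=1+\e^{2\xi}$, the weak tails of $M^*$, $J$ and $S$ all equal one. Thus \eqref{eq:Takaoka} fails.\qed
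\end{example}

\section{A Remark on the Predictable Quadratic Variation}\label{sec5}
Suppose that $M\in\Mloc$ is locally square-integrable, with $M_0=0$, and let $\langle M\rangle$ be the compensator of $[M]$. For $c>0$, let $\Lambda^c$ be the compensator of $\sum_{s\leq\,\cdot}|\Delta M_s|^2\ind{|\Delta M_s|>c}$. A condition of Lindeberg type decides whether the two quadratic variations are interchangeable in the tail.

\begin{corollary}\label{cor:pred}
Suppose, in addition, that $\|M\|<\infty$ and that Conditions~\eqref{Bo} and \eqref{D} hold. Then $\lambda\P(|\langle M\rangle_\infty-[M]_\infty|>\lambda^2)\to0$, as $\lambda\uparrow\infty$, if and only if
\begin{equation}
\lim_{\lambda\uparrow\infty}\lambda\P\bigl(\Lambda^\lambda_\infty>\kappa\lambda^2\bigr)=0,\qquad\text{for all }\kappa>0.\tag{E}\label{E}
\end{equation}
In that case, $\lim_{\lambda\uparrow\infty}\lambda\P\bigl(\langle M\rangle_\infty^{1/2}>\lambda\bigr)=\sqrt{2/\pi}\,\delta$.
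\end{corollary}
\begin{proof}
Fix $\eps\in(0,1)$. Let $A\coloneqq[M]-\sum_{s\leq\,\cdot}|\Delta M_s|^2\ind{|\Delta M_s|>\eps\lambda}$, whose compensator is $\tilde A\coloneqq\langle M\rangle-\Lambda^{\eps\lambda}$, and let $\sigma\coloneqq\inf\{t\geq0\,|\,[M]_t>\lambda^2/\eps^2\}$. The jumps of $A$ are at most $\eps^2\lambda^2$, so Lemma~\ref{lem:Burk} gives
\[
\E(A_\sigma)\leq\E\bigl(S^2\wedge(2\lambda/\eps)^2\bigr)=\int_0^{2\lambda/\eps}2x\P(S>x)\,\d x\leq\frac{12\lambda\|M\|}\eps.
\]
Moreover, $\langle A-\tilde A\rangle\leq\eps^2\lambda^2\tilde A$, whence $\E((A_\sigma-\tilde A_\sigma)^2)\leq12\eps\lambda^3\|M\|$. Since $\lambda\P(\sigma<\infty)\leq3\eps\|M\|$, Chebyshev's inequality yields
\begin{equation}\label{eq:comp}
\lambda\P\bigl(|\tilde A_\infty-A_\infty|>\kappa\lambda^2\bigr)\leq(3+12/\kappa^2)\,\eps\|M\|,
\end{equation}
for all $\kappa>0$. Outside the event $\{J>\eps\lambda\}$, which has probability $o(1/\lambda)$, we have
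\[
\langle M\rangle_\infty-[M]_\infty=\Lambda^{\eps\lambda}_\infty+(\tilde A_\infty-A_\infty).
\]
Condition~\eqref{E} implies that $\lambda\P(\Lambda_\infty^{\eps\lambda}>\lambda^2/2)\to0$, so its sufficiency follows from \eqref{eq:comp}, on letting $\lambda\uparrow\infty$ and then $\eps\downarrow0$. Conversely, the stated convergence implies, by rescaling $\lambda$, that $\lambda\P(|\langle M\rangle_\infty-[M]_\infty|>\kappa\lambda^2)\to0$, for every $\kappa>0$. The same two limits then give Condition~\eqref{E}, because $\Lambda^\lambda\leq\Lambda^{\eps\lambda}$. The final claim follows from Corollary~\ref{cor:exact}, since $|\langle M\rangle_\infty^{1/2}-S|\leq|\langle M\rangle_\infty-[M]_\infty|^{1/2}$.
\end{proof}

For instance, let $d=1$ and suppose that $M^+$ is of class~(D). Then $\|M\|=2\E(M_\infty^+)<\infty$ and $\delta=\E(M_\infty)$. If the jumps are bounded, Conditions~\eqref{Bo}, \eqref{D} and \eqref{E} all hold. Corollaries~\ref{cor:exact} and \ref{cor:pred} then give the formulae of \citet{LN06} for both quadratic variations, without the exponential moment assumed there.

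\end{document}
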